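\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, theorem, latexsym}
\numberwithin{equation}{section}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\noindent \textbf{Proof}\,\,}}{\hspace*{\fill}$\Box$\medskip}
\def\la{\lambda}
\def\La{\Lambda}
\def\var{\varepsilon}
\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\mcl{\mathcal L}
\def\mcj{\mathcal J}
\def\mcm{\mathcal M}
\def\mca{\mathcal A}
\def\mcp{\mathcal P}
\def\mcc{\mathcal C}
\def\tr{\operatorname{tr}}
\def\Int{\operatorname{Int}}

\title{On monodromy of Heun equations, a Jacobi matrix and geometry of phase-lock areas in a model of overdamped Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

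\begin{abstract}
Buchstaber and Glutsyuk described the monodromy eigenvalues of special double confluent Heun equations by a pasting equation, valid under a non-resonance condition. We remove this condition and evaluate the pasting determinant for all complex parameters. The answer involves a single entire function, the characteristic function of the Jacobi matrix with diagonal $k+\beta/k$ and constant off-diagonal $\mu$. In the model of overdamped Josephson junction this matrix is self-adjoint, and the rotation number counts its eigenvalues in an interval, with error at most one. We deduce that the zeros of the Buchstaber--Tertychnyi function are real and simple, that each phase-lock area meets its semiaxis in a ray and lies on the right of the previous axis, and that its lower part moves monotonically with the frequency. Every constriction curve is a graph over the frequency axis, and the isomonodromic Poincar\'e map sends it onto the next one. Together with a counterexample to a collinearity conjecture, this decides all the conjectures on phase-lock areas stated by Buchstaber and Glutsyuk, and several later ones.
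\end{abstract}

\tableofcontents

\section{Introduction: statement of results, method of proof and plan of the paper}

We deal with the special double confluent Heun equations
\begin{equation}\mcl E=z^2E''+(nz+\mu(1-z^2))E'+(\la-\mu nz)E=0,\qquad n,\la,\mu\in\cc.\label{heun}\end{equation}
Throughout the paper
$$l=n-1,\qquad \beta=\la+\mu^2,$$
and $M$ is the monodromy operator of (\ref{heun}) along a positive circuit around zero. By the Wronskian formula, $\det M=e^{-2\pi il}$.

\subsection{Main result: monodromy eigenfunctions without non-resonance condition}

Fix $b\in\cc$. Let $V_\pm$ be the space of germs $f$ holomorphic at zero, with $f(0)=0$ for the sign $+$, such that
\begin{equation}z^{-b}\mcl\bigl(z^bf(z^{\pm1})\bigr)=d_{0\pm}+d_{1\pm}z\label{nonhom}\end{equation}
for some constants $d_{j\pm}$. The main result of \cite{bg2} (Theorem 1.1 and Corollary 1.2 there) assumes that $\mu\neq0$ and $b,b+n\notin\zz$. It says that each $V_\pm$ is then a line consisting of entire functions, and that $e^{2\pi ib}$ is an eigenvalue of $M$ exactly when the {\it pasting determinant} $d_{0+}d_{1-}-d_{0-}d_{1+}$ vanishes. The resonant cases are treated in \cite{bg2} by separate equations.

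Consider the Jacobi matrix
\begin{equation}\mcj=\mcj(\beta,\mu)=\begin{pmatrix}1+\beta&\mu&&\\ \mu&2+\frac\beta2&\mu&\\ &\mu&3+\frac\beta3&\ddots\\ &&\ddots&\ddots\end{pmatrix}.\label{jac}\end{equation}
Let $p_m$ be the determinant of the upper left $m\times m$ block of $\mcj+l$. Set
$$D_l=D_l(\beta,\mu)=\lim_{m\to\infty}\frac{p_m}{\Gamma(m+l+1)}.$$
We will see that this is an entire function of $(l,\beta,\mu)$, even in $\mu$.

\begin{theorem}\label{main} There exist functions $f_\pm$, entire in $(z,n,\la,\mu,b)$, such that for all $(n,\la,\mu,b)\in\cc^4$ with $\mu\neq0$ one has $f_\pm\in V_\pm$ and the following statements hold.

1) The spaces $V_\pm$ consist of entire functions. The space $V_+$ is the line spanned by $f_+$, unless $b+n\in\zz_{<0}$ and $\beta D_{-l}=0$. The space $V_-$ is the line spanned by $f_-$, unless $b\in\zz_{\geq0}$ and $D_{-l}=0$. In the excepted cases the space has dimension two and the corresponding $f_\pm$ vanishes identically.

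2) The pasting determinant of $f_\pm$ equals
\begin{equation}d_{0+}d_{1-}-d_{0-}d_{1+}=\mu\left(\frac{\sin\pi b\,\sin\pi(b+l)}{\pi^2}+\beta D_lD_{-l}\right).\label{paste}\end{equation}

3) The number $e^{2\pi ib}$ is an eigenvalue of $M$ if and only if (\ref{paste}) vanishes. One has
\begin{equation}\tr M=2e^{-\pi il}\Delta,\qquad \Delta:=\cos\pi l+2\pi^2\beta D_lD_{-l}.\label{trace}\end{equation}
\end{theorem}

\subsection{Zeros of the function $D_l$}

For $\beta\in\rr$ and $\mu>0$ the matrix $\mcj$ is a self-adjoint operator in $\ell^2(\nn)$. It is bounded below and has compact resolvent and simple eigenvalues $\var_1<\var_2<\dots$. Let $\xi_l(\la,\mu)$ be the function of Buchstaber and Tertychnyi \cite{bt1}, \cite[Section 4]{bg2}, whose zeros describe the equations (\ref{heun}) having an entire solution. Its definition is recalled in (\ref{xi}).

\begin{theorem}\label{zeros} 1) One has $\xi_l=\Gamma(l+1)\beta D_l$ for $l\notin\zz_{<0}$.

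2) Let $\mu>0$. For real $\beta$ the zeros of $D_l$ in the variable $l$ are the numbers $-\var_k$, and they are simple. For real $l$ all its zeros in the variable $\beta$ are real and simple.

3) For $l>-1$ and $\beta\geq0$ all the zeros of $D_l$ in the variable $\mu$ are real and simple. The $k$-th positive zero $\mu_{l,k}(\beta)$ is the unique positive root of the equation $\var_k=-l$. It is analytic in $\beta$ with positive derivative, and $2\mu_{l,k}(0)$ is the $k$-th positive zero of the Bessel function $J_l$.
\end{theorem}

\subsection{Applications to phase-lock areas}

The overdamped Josephson junction is modeled by the equation $\frac{d\phi}{dt}=-\sin\phi+B+A\cos\omega t$, $\omega>0$. Set
$$\tau=\omega t,\quad l=\frac B\omega,\quad\mu=\frac A{2\omega},\quad\eta=\frac1\omega,\quad\beta=\frac{\eta^2}4.$$
The equation becomes
\begin{equation}\dot\phi=q(\tau)-\eta\sin\phi,\qquad q(\tau)=l+2\mu\cos\tau.\label{jos}\end{equation}
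Its {\it rotation number} is $\rho=\lim_{\tau\to\infty}\phi(\tau)/\tau$. For fixed $\omega$ the level set $\{\rho=r\}$ in the $(B,A)$-plane has non-empty interior only for $r\in\zz$ \cite{bkt}. It is then called the {\it phase-lock area} $L_r$, and the line $\La_r=\{B=r\omega\}$ is its {\it axis}. A point with $A\neq0$ to which a horizontal section of $L_r$ degenerates is a {\it constriction} (an adjacency, in the terms of \cite{bg2}). The function $\rho$ is odd in $B$ and even in $A$, so it suffices to take $r\geq0$ and $A\geq0$.

\begin{theorem}\label{count} The union of the boundaries of the phase-lock areas is $\{\Delta=\pm1\}$, and $\cos\pi\rho=\Delta$ outside their interiors. For $l\geq0$, $\mu>0$ let $N$ be the number of eigenvalues of $\mcj$ in the interval $(-l,l)$. Then $|\rho-N|\leq1$, and $\rho=N$ in the interior of every phase-lock area.
\end{theorem}

For $r\geq1$ let $T_r$ be the $r\times r$ matrix whose only non-zero entries are $\sqrt{k(r-k)}$, $k=1,\dots,r-1$, on the superdiagonal. We will see that the equation $\|(\mu-T_r)^{-1}\|=2\omega$ (Euclidean operator norm) defines a unique point $\mcp_r\in\La_r$ with $\mu>0$.

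\begin{theorem}\label{axes} Let $\omega>0$ and $r\in\zz_{\geq0}$.

1) The constrictions of $L_r$ with $A>0$ are exactly the points $\mca_{r,k}\in\La_r$ with $\mu=\mu_{r,k}(\beta)$, $k\in\nn$. They satisfy $A>1+r\omega$. At each of them the two boundary curves are transversal to each other and to $\La_r$.

2) For $r\geq1$ the intersection $L_r\cap\La_r\cap\{A\geq0\}$ is the ray $\{A\geq A(\mcp_r)\}$, and $1\leq A(\mcp_r)\leq1+r\omega$. All points of the ray other than $\mcp_r$ and the $\mca_{r,k}$ lie in $\Int L_r$. On $\La_r\cap\{0\leq A<A(\mcp_r)\}$ one has $\rho<r$.

3) The area $L_{r+1}$ lies in $\{B>r\omega\}$. The set $L_r\cap\{A\geq A(\mca_{r,1})\}$ lies in the strip $\{|B-r\omega|<\omega\}$.
\end{theorem}

\begin{theorem}\label{mono} In the coordinates $(l,\mu)$, as $\omega$ decreases, the points $\mcp_r$ and $\mca_{r,k}$ move up. The boundary $\partial L_r$, $r\geq0$, moves to the right with non-zero speed at every its point with $l>r$ and $0<A<A(\mca_{r,1})$. This applies to all points of $\partial L_r$ with $0<A<A(\mcp_r)$ when $r\geq1$, and to all points of $\partial L_r\cap\La_m$ with $m>r$, $A>0$.
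\end{theorem}

\begin{proposition}\label{lines} For every $\omega>0$ the points $\mcp_1,\mcp_2,\mcp_3$ are not collinear. For fixed $\omega$ and $k$ no line contains infinitely many of the points $\mca_{r,k}$, $r\geq0$.
\end{proposition}

As $\omega$ varies, $\mca_{r,k}$ traces a {\it constriction curve} $\mcc_{r,k}$. Let $K_{r,k}$, $k\geq1$, be the set of those $(B,A,\omega)$ for which $(B,A)\in\Int L_r$ and $A(\mca_{r,k})<A<A(\mca_{r,k+1})$. Bibilo and Glutsyuk \cite{bibgl} proposed a candidate $\Pi$ for a self-similarity of this picture. It is the first return map of an isomonodromic flow, see Subsection \ref{secpi}.

\begin{theorem}\label{selfsim} The map $\Pi$ is defined and analytic on the whole domain $\Omega=\{A>1+|B|,\ \omega>0\}$. It sends $\Omega$ into itself and decreases $\omega$. For all $r\geq0$, $k\geq1$ it maps $\mcc_{r,k}$ onto $\mcc_{r,k+1}$, and $K_{r,k}$ diffeomorphically onto $K_{r,k+1}$.
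\end{theorem}

\subsection{Historical remarks}

We use the numbering of the arXiv version of \cite{bg2}. Its Conjectures 5.18 and 5.20 say that the constrictions of $L_r$ lie on $\La_r$ and that the segments between them lie in $L_r$. They follow from the theorems of Bibilo and Glutsyuk \cite{bibgl}, proved by isomonodromic and slow-fast methods after partial results in \cite{gkfs, g18}. Here they only receive a new proof. To our knowledge, the following questions were open.

\begin{itemize}
\item Simplicity of the zeros of $\xi_l$ in $\mu$ for fixed $\omega$ \cite[Conjecture 5.33]{bg2}. It follows from Theorem \ref{zeros}.
\item Conjectures 5.27, 5.28 and 5.30 of \cite{bg2}. They follow from the inequality $\rho\leq r$ on $\La_r$, which is part of Theorem \ref{axes}. The same theorem gives Conjecture 5.31 (non-tangency at constrictions). It also gives Conjecture 5.26: each point of $L_r\cap\{A\geq A(\mca_{r,1})\}$ is within distance $(r+1)\omega$ of the ray $\{B=0,\ A\geq1\}$.
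\item The collinearity questions \cite[Conjecture 5.25, Problem 5.22]{bg2}. By Proposition \ref{lines} both have a negative answer.
\item Glutsyuk's conjecture that $L_r$ meets its semiaxis in a ray \cite[Conjecture 1.14]{g18}. He proved that the intersection contains this ray. Equality is Theorem \ref{axes}, 2).
\item The conjecture that each constriction curve projects bijectively onto the $\omega$-axis \cite[Conjecture 6.8]{bibgl}, see also \cite{g23}. It follows from Theorem \ref{axes}, 1).
\item The conjectures C1--C3 and the Monotonicity Conjecture of \cite{gn}. The latter was proved there for certain points of $\partial L_r\cap\La_m$ with $m\equiv r\pmod 2$. They follow from Theorems \ref{axes} and \ref{mono}.
\item The question whether $\Pi$ shifts the constriction curves and the components $K_{r,k}$ by one \cite[Subsection 1.1]{g23}. For germs of the curves at $\omega=\infty$ this was proved in \cite{g23}; numerical work is reported in \cite{tert26}. Theorem \ref{selfsim} gives the global answer.
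\end{itemize}
We do not solve the problem of \cite{bg2} on maximal widths of Shapiro steps. Nor do we study the limit parquet as $\omega\to0$; see \cite{g26} and the references there.

The shape of formula (\ref{trace}) is classical. The trace is the formal trace plus a product of two Stokes multipliers (cf.\ \cite{g18}), and these are limits of normalized coefficients of formal solutions \cite{jlp}. We derive it by Hill's method \cite[\S19.42]{ww}. Renne and Polder \cite{rp} reduced (\ref{jos}) to a Hill equation, and a Hill determinant for the closely related driven two-level system was evaluated in \cite{gww}. Characteristic functions of Jacobi matrices are developed in \cite{ss}. The point of the present paper is that both factors in (\ref{trace}) come from one self-adjoint matrix, which does not depend on $l$.

\subsection{Method of proof and plan of the paper}

The substitution $E=e^{\mu z}v$ turns (\ref{heun}) into
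\begin{equation}\left(z\tfrac d{dz}\right)^2v+\bigl(l+\mu(z+z^{-1})\bigr)z\tfrac{dv}{dz}+\beta v=0.\label{veq}\end{equation}
For a series $v=\sum v_kz^k$ put $u_k=kv_k$. Then (\ref{veq}) reads
\begin{equation}\beta v_0+\mu(u_1+u_{-1})=0,\qquad\left(k+l+\tfrac\beta k\right)u_k+\mu(u_{k-1}+u_{k+1})=0\ \ (k\neq0).\label{urec}\end{equation}
Since $u_0=0$, the relations with $k>0$ and with $k<0$ decouple. They are the eigenvalue equations for $\mcj$ with eigenvalues $-l$ and, after the change $u_k\mapsto(-1)^ku_k$, $+l$.

Theorems \ref{main} and \ref{zeros} are proved in Sections 2 and 3. In Section 4 we show that the numbers $|\var_k|$ interlace with the horizontal sections of the phase-lock areas, which gives Theorem \ref{count}. The remaining results are deduced in Section 5.

\section{Proof of Theorem \ref{main}}

\subsection{Infinite determinants}

Let $I$ be an interval, possibly infinite, of a progression $b+\zz$. Let $\alpha,\gamma$ be summable functions on $I$. Give a set $\{y\}$ the weight $\alpha(y)$ and a set $\{y,y+1\}$ the weight $\gamma(y)$. Let $H_I$ be the sum of the products of weights over all finite families, including the empty one, of such pairwise disjoint subsets of $I$. Then
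\begin{equation}|H_I-1|\leq\exp\Bigl(\sum_I(|\alpha|+|\gamma|)\Bigr)-1.\label{bound}\end{equation}
For finite $I$ this is the determinant of any three-diagonal matrix with diagonal $1+\alpha(y)$ whose entries at $(y,y+1)$ and $(y+1,y)$ have product $-\gamma(y)$. For infinite $I$ it is the limit of such determinants. The function $X(x)=H_{[x,\infty)}$ satisfies
\begin{equation}X(x)=(1+\alpha(x))X(x+1)+\gamma(x)X(x+2),\qquad X(x)\to1\ \text{ as }x\to+\infty.\label{uniq}\end{equation}
Conditions (\ref{uniq}) determine $X$. Indeed, for a difference of two solutions $\max(|X(x)|,|X(x+1)|)$ is at most $\prod(1+|\alpha|+|\gamma|)$ times the same quantity at $x+m$, and the latter tends to zero.

First take $\alpha(j)=\frac\beta{j(j+l)}$ and $\gamma(j)=-\frac{\mu^2}{(j+l)(j+l+1)}$. Set $D^{(k)}=H_{[k+1,\infty)}/\Gamma(k+l+1)$. These functions are holomorphic for $|l|<k$, and
\begin{equation}D^{(k-1)}=\left(k+l+\tfrac\beta k\right)D^{(k)}-\mu^2D^{(k+1)},\qquad k\geq1.\label{drec}\end{equation}
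Hence they are all entire, and $D^{(0)}=D_l$. By (\ref{bound}), $\Gamma(l+1)D_l\to1$ as $l\to+\infty$. By (\ref{uniq}) and the Bessel recurrence, $D_l(0,\mu)=\mu^{-l}J_l(2\mu)$.

In the rest of the section we use the weights
$$\alpha(y)=\frac\la{\nu(y)},\qquad\gamma(y)=\frac{\mu^2}{\nu(y)},\qquad\nu(y):=y(y+l).$$
Write $H^+(x)=H_{[x,\infty)}$ and $H^-(x)=H_{(-\infty,x]}$. The infinite matrix product defining $\xi_l$ in \cite{bt1, bg2} has first column $(H^+(1),H^+(2))$, and
\begin{equation}\xi_l=\la H^+(1)+\mu^2H^+(2).\label{xi}\end{equation}
Set
$$\Phi(x)=\frac{H^+(x)}{\Gamma(x)\Gamma(x+l)},\qquad\Psi(x)=\frac{H^-(x)}{\Gamma(-x)\Gamma(-x-l)}.$$
Expansion at the end point of the interval gives
\begin{align}\Phi(x)&=(\nu(x)+\la)\Phi(x+1)+\mu^2\nu(x+1)\Phi(x+2),\label{phi}\\
\Psi(x)&=(\nu(x)+\la)\Psi(x-1)+\mu^2\nu(x)\Psi(x-2).\label{psi}\end{align}
So $\Phi$ and $\Psi$ extend to entire functions of $(x,l,\la,\mu)$, and $\xi_l=\Gamma(l+1)\Phi(0)$.

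A series $\sum a(x)z^x$, $x\in b+\zz$, is a formal solution of (\ref{heun}) if and only if
\begin{equation}(\nu(x)+\la)a(x)-\mu(x+l)a(x-1)+\mu(x+1)a(x+1)=0\label{recur}\end{equation}
for all $x$. For finite $I$ the determinant of the relations (\ref{recur}) with $x\in I$ is $H_I\prod_I\nu$.

\begin{lemma}\label{ident} One has $\Phi(0)=\beta D_l$, $\Phi(-l)=\beta D_{-l}$ and $\Psi(-1)=D_{-l}$.
\end{lemma}

\begin{proof} By analyticity, for the first identity we may assume $l>0$, $\mu\neq0$. Let $E=\sum_{k\geq0}a_kz^k$, $a_0=1$, be the formal solution of (\ref{heun}), and let $v=e^{-\mu z}E$. Put $c_m=(-\mu)^{-m}\Gamma(m+l)/m$.

By (\ref{recur}), the product $(-\mu)^{m+1}(m+1)!\,a_{m+1}$ is the determinant of the relations with $x=0,\dots,m$. This determinant equals
$$\frac{m!\,\Gamma(m+l+1)}{\Gamma(l+1)}\bigl(\la H_{[1,m]}+\mu^2H_{[2,m]}\bigr).$$
Hence $a_m/c_m\to\Phi(0)$. By (\ref{urec}), $(-\mu)^{m+1}(m+1)v_{m+1}=\beta p_m$. Hence $v_m/c_m\to\beta D_l$. Since $c_{m-1}/c_m\to0$, we get
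$$|a_m-v_m|\leq e^{|\mu|}\max_{j<m}|v_j|=o(|c_m|).$$
So the two limits coincide. The second identity follows from the first, because $\Phi(x-l)$ is the function $\Phi(x)$ formed with $-l$ in place of $l$.

Now put $\psi(x)=\Psi(-l-x)$ and $\varphi(x)=\psi(x)+\mu^2\psi(x+1)$. Since $\nu(-l-x)=\nu(x)$, relation (\ref{psi}) becomes
\begin{equation}\varphi(x)=\nu(x)\varphi(x+1)+\beta\psi(x+1).\label{darb}\end{equation}
Adding to (\ref{darb}) the same relation at $x+1$ multiplied by $\mu^2$, we see that $\varphi$ satisfies (\ref{phi}). Moreover, $\Gamma(x)\Gamma(x+l)\varphi(x)\to1$ as $\operatorname{Re}x\to+\infty$. Thus $\varphi=\Phi$, by uniqueness in (\ref{uniq}). At $x=-l$ relation (\ref{darb}) gives $\Phi(-l)=\beta\Psi(-1)$. This implies the third identity.
\end{proof}

\subsection{Explicit formulas for $f_\pm$ and the spaces $V_\pm$}

Let $(x)_k=x(x+1)\dots(x+k-1)$. Set
\begin{align*}f_+(z)&=\sum_{k\geq1}\mu^k(b+n+1)_{k-1}\Phi(b+k+1)z^k,\\
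f_-(z)&=-\sum_{k\geq0}\mu^k(-b)_k\Psi(b-k-1)z^k.\end{align*}
By (\ref{bound}) the coefficients decay factorially, locally uniformly in the parameters. So $f_\pm$ are entire in all the variables. Equation (\ref{nonhom}) means that (\ref{recur}) holds at $x=b+k$ for $k\geq2$ (sign $+$), respectively for $k\leq-1$ (sign $-$). By (\ref{phi}) and (\ref{psi}), $f_\pm$ satisfy these relations, and
\begin{equation}\begin{aligned}d_{0+}&=\mu^2(b+1)\Phi(b+2),&d_{1+}&=\mu\Phi(b+1),\\ d_{0-}&=-\Psi(b),&d_{1-}&=\mu(b+n)\Psi(b-1).\end{aligned}\label{dd}\end{equation}

We use the following fact \cite[Theorem 1.8]{bg2}. Suppose that the two outer coefficients of a three-term recurrence on a half-line are non-zero and are $o$ of the middle one. Then its solutions whose generating series have positive radius of convergence form a line, and these series are entire. It applies to (\ref{recur}) for large positive $k$ and for large negative $k$. We call these solutions {\it tails}.

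Consider $V_+$. If $b+n\notin\zz_{<0}$, then the coefficient at $a(x-1)$ is non-zero for all $k\geq2$. Each tail extends uniquely to $k\geq1$, and $f_+\not\equiv0$.

Otherwise this coefficient vanishes exactly at $k_0=-b-l\geq2$. The tails extend uniquely to $k\geq k_0$ and are the multiples of $\mu^k(k-k_0)!\,\Phi(b+k+1)$. Relation number $k_0$ involves only the tail, and on the above sequence its left-hand side equals $\mu^{k_0}\Phi(-l)$. The coefficient number $k_0-1$ is free and determines the previous ones. Thus $\dim V_+=2$ if $\Phi(-l)=0$, and $\dim V_+=1$ otherwise. In the present case $f_+$ is a polynomial of degree at most $k_0-1$, and its coefficient at $z^{k_0-1}$ is a non-zero multiple of $\Phi(-l)$. So $f_+\equiv0$ exactly when $\Phi(-l)=0$.

The argument for $V_-$ is the same. The coefficient at $a(x+1)$ vanishes only at $x=-1$, and this relation is imposed exactly when $b\in\zz_{\geq0}$. The tails are then the multiples of $a(-1-j)=\mu^jj!\,\Psi(-2-j)$, $j\geq0$. On this sequence the left-hand side of the relation at $x=-1$ equals $\Psi(-1)$. The function $f_-$ has degree at most $b$, and its coefficient at $z^b$ is a non-zero multiple of $\Psi(-1)$. Together with Lemma \ref{ident} this proves statement 1).

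\subsection{The pasting determinant and the trace}

By (\ref{dd}) the pasting determinant equals $\mu\Theta(b)$, where
$$\Theta(b)=\Psi(b)\Phi(b+1)+\mu^2\nu(b+1)\Psi(b-1)\Phi(b+2).$$
Let $b,b+l\notin\zz$. Separating the families that contain $\{b,b+1\}$, we get
$$H_{b+\zz}=H^-(b)H^+(b+1)+\frac{\mu^2}{\nu(b)}H^-(b-1)H^+(b+2).$$
The reflection formula for $\Gamma$ now gives $\Theta(b)=\pi^{-2}H_{b+\zz}\sin\pi b\sin\pi(b+l)$. So the entire function $\Theta$ has period 1. By (\ref{bound}), $H_{b+\zz}\to1$ as $|\operatorname{Im}b|\to\infty$. Hence $\Theta(b)-\pi^{-2}\sin\pi b\sin\pi(b+l)$ is entire, 1-periodic and $o(e^{2\pi|\operatorname{Im}b|})$. It is therefore constant. By (\ref{psi}), $\Psi(0)=\la\Psi(-1)$. So the constant is
$$\Theta(0)=\Psi(-1)\Phi(0)=\beta D_lD_{-l}.$$
This proves (\ref{paste}), which can be written as $2\pi^2\Theta(b)=\Delta-\cos\pi(2b+l)$.

Assume that $\beta D_lD_{-l}\neq0$ and choose a root $b$ of $\Theta$. Then $b,b+l\notin\zz$, so $f_\pm\not\equiv0$. The vectors $(d_{0\pm},d_{1\pm})$ are linearly dependent. Hence a non-trivial combination $z^b(c_+f_+(z)+c_-f_-(z^{-1}))$ solves (\ref{heun}). The eigenvalues of $M$ are thus $e^{2\pi ib}$ and $e^{-2\pi i(b+l)}$. Their sum is $2e^{-\pi il}\cos\pi(2b+l)=2e^{-\pi il}\Delta$. By continuity, (\ref{trace}) holds for all parameters. Finally, for every $b$ we get
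$$\det(e^{2\pi ib}-M)=-4\pi^2e^{\pi i(2b-l)}\Theta(b).$$
Theorem \ref{main} is proved.

\section{Spectrum of the Jacobi matrix}

\subsection{Proof of Theorem \ref{zeros}}

Statement 1) is contained in Lemma \ref{ident}. Let $\mu\neq0$ and $u_k=(-\mu)^kD^{(k)}$, $k\geq1$. This non-zero sequence decays factorially, locally uniformly in the parameters. By (\ref{drec}),
\begin{equation}(\mcj+l)u=-\mu D_l\cdot(1,0,0,\dots).\label{resolv}\end{equation}
If $D_l=0$, then $u$ is an eigenvector with eigenvalue $-l$. Conversely, let $w$ be such an eigenvector. Then $w_1\neq0$, and pairing (\ref{resolv}) with $w$ gives $D_l=0$.

At a zero of $D_l$, pairing (\ref{resolv}) with $\bar u$ gives
\begin{equation}\sum_k\left(k+l+\tfrac\beta k\right)|u_k|^2+2\mu\operatorname{Re}\sum_ku_k\bar u_{k+1}=0.\label{energy}\end{equation}
Differentiating (\ref{resolv}) and pairing with $u$ gives
\begin{equation}-\mu u_1\,dD_l=\Bigl(\sum u_k^2\Bigr)dl+\Bigl(\sum\frac{u_k^2}k\Bigr)d\beta+2\Bigl(\sum u_ku_{k+1}\Bigr)d\mu.\label{hf}\end{equation}
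By (\ref{energy}), if $\mu$ and one of $l,\beta$ are real, then so is the other. In this case $u$ is real, and (\ref{hf}) gives $\partial_lD_l\neq0$, $\partial_\beta D_l\neq0$. This proves statement 2). It also shows that $\var_k$ is analytic for $\mu>0$ and that $\partial_\beta\var_k>0$.

After the change $u_j\mapsto(-1)^ju_j$, the quadratic form of $\mcj+2\mu$ becomes
$$\mu\sum_{j\geq0}(u_{j+1}-u_j)^2+\sum_{j\geq1}\left(j+\tfrac\beta j\right)u_j^2,\qquad u_0=0.$$
For $\beta\geq0$ this yields
\begin{equation}\var_1+2\mu>2\sqrt\beta\quad(\mu>0),\qquad c\mu^{1/3}\leq\var_k+2\mu\leq C\mu^{1/3}\quad(\mu\geq1),\label{est}\end{equation}
with $c>0$ and $C=C(k,\beta)$. Indeed, the first inequality follows from $j+\beta/j\geq2\sqrt\beta$. The second follows from Hardy's inequality $\sum(u_{j+1}-u_j)^2\geq\sum u_j^2/(4j^2)$. For the third, the min-max principle on sequences supported in $[1,m]$ gives the bound $\mu(\pi k/m)^2+m+\beta$, and we take $m=k\lceil\mu^{1/3}\rceil$.

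Let $l>-1$ and $\beta\geq0$. Then $D_l>0$ at $\mu=0$. The first sum in (\ref{energy}) is positive. So every zero $\mu$ is real, and $\mu\sum u_ku_{k+1}<0$ there. By (\ref{hf}) the zero is simple, and $\partial_\mu\var_k<0$ whenever $\var_k=-l$, $\mu>0$. We have $\var_k\geq1-2\mu>-l$ for small $\mu$, and $\var_k\to-\infty$ as $\mu\to+\infty$, by (\ref{est}). Thus $\var_k=-l$ has exactly one positive root. The remaining assertions follow from the Implicit Function Theorem and the formula for $D_l(0,\mu)$. Theorem \ref{zeros} is proved.

\medskip
We record two consequences, for $\mu>0$. Since $D_l>0$ for large $l$, for real $l,\beta$ with $D_l\neq0$ we have
\begin{equation}\operatorname{sign}D_l=(-1)^{\#\{k\,:\,\var_k<-l\}}.\label{sign}\end{equation}
Next, $\var_j\to\pm\infty$ as $\beta\to\pm\infty$, by (\ref{est}) and the min-max principle. So for $t\in\rr$ the equation $\var_j=t$ has a unique root $\beta=\beta_j(t,\mu)$, and
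\begin{equation}\var_j<t\iff\beta<\beta_j(t,\mu).\label{betaj}\end{equation}
The function $\beta_j(t,\mu)$ is analytic, increases in $t$ and decreases strictly in $j$. By (\ref{est}) it is positive for large $\mu$.

\subsection{Trivial monodromy and polynomial solutions}

In this subsection $l\in\rr$ and $\beta,\mu>0$.

\begin{lemma}\label{triv} The following statements are equivalent: $M$ is scalar; $M=Id$; $D_l=D_{-l}=0$. They imply that $l\in\zz$. Equation (\ref{heun}) has a non-zero entire solution if and only if $D_l=0$.
\end{lemma}

\begin{proof} Let $b\notin\zz$. A solution $z^b\sum a_kz^k$ converging on $\cc^*$ is determined by its coefficients with $k\leq0$, by (\ref{recur}). These form an element of the line $V_-$. So $M\neq e^{2\pi ib}Id$.

By (\ref{urec}) and the factorial decay of eigenvectors, the space of solutions holomorphic on $\cc^*$ is isomorphic to $\ker(\mcj+l)\oplus\ker(\mcj-l)$. The first summand corresponds to the entire solutions. Each summand has dimension at most one. Finally, $M=Id$ implies $e^{-2\pi il}=1$.
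\end{proof}

For $l\in\zz$ set $G_lE(z)=z^{-l-1}\bigl(\mu E(z^{-1})-E'(z^{-1})\bigr)$. Up to a constant factor this is Tertychnyi's involution $\#$, see \cite[Section 4]{bg2}. Evaluation on monomials shows that $\mcl=\beta-G_l^2$ on functions holomorphic on $\cc^*$.

\begin{lemma}\label{dich} Let $l\in\zz$ and $D_l=0$. Then either $D_{-l}=0$, or $l<0$ and (\ref{heun}) has a non-zero polynomial solution of degree less than $|l|$.
\end{lemma}

\begin{proof} Let $E\neq0$ be an entire solution. Then $G_lE$ is a non-zero solution holomorphic on $\cc^*$. If it is independent of $E$, then $M=Id$ and $D_{-l}=0$. Otherwise $E$, like $G_lE$, contains only powers $z^k$ with $k\leq-l-1$.
\end{proof}

\section{Application: the rotation number}

Equation (\ref{jos}) describes the doubled polar angle of the solutions of the system
\begin{equation}\dot y=\frac12\begin{pmatrix}\eta&-q\\ q&-\eta\end{pmatrix}y.\label{dirac}\end{equation}
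Let $Y$ be a real fundamental matrix with $\det Y=1$, and let $Y(\tau+2\pi)=Y(\tau)\mcm$. For $\eta>0$ the formula $v=(y_1+iy_2)\exp(-\frac i2\int_0^\tau q)$, $z=e^{i\tau}$, identifies the complex solutions of (\ref{dirac}) with those of (\ref{veq}). Hence $M$ is conjugate to $e^{-\pi il}\mcm$, and $\tr\mcm=2\Delta$ by (\ref{trace}). For $\eta=0$ the last equality is obvious.

System (\ref{dirac}) is a periodic Dirac system with spectral parameter $l/2$. We recall the standard facts about it, see \cite[Chapter 1]{bes}.
\begin{itemize}
\item The function $\rho$ is continuous in all the parameters and non-decreasing in $l$, and $|\rho-l|\leq\eta$.
\item If $|\Delta|\leq1$, then $\Delta=\cos\pi\rho$. If $|\Delta|\geq1$, then $\rho\in\zz$ and $\Delta$ has sign $(-1)^\rho$.
\item For fixed $\beta,\mu$ and $r\in\zz$ the set $\{\rho=r\}$ is a segment $[g_r^-,g_r^+]$ of the $l$-axis, whose ends are continuous in $(\beta,\mu)$. One has $|\Delta|>1$ in its interior and $|\Delta|=1$ at its ends. An end has $\mcm=\pm Id$ exactly when $g_r^-=g_r^+$.
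\end{itemize}
In particular, the interiors of the phase-lock areas form the set $\{|\Delta|>1\}$, and the first sentence of Theorem \ref{count} follows.

Variation of constants gives
$$\mcm^{-1}\partial_l\mcm=\frac12\Sigma Q,\qquad\Sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Q=\int_0^{2\pi}Y^tY\,d\tau>0.$$
If $\mcm$ is a Jordan cell, this yields $\partial_l\Delta\neq0$. If $\mcm=(-1)^rId$, then the identity $\det\mcm=1$ gives
\begin{equation}d\Delta=0,\qquad(-1)^r\partial_l^2\Delta=-\tfrac14\det Q<0.\label{hess}\end{equation}
If $|\Delta|<1$, choose $Y$ so that $\mcm=\exp(\pi\rho\Sigma)$. Then for $\eta>0$
\begin{equation}\partial_l\rho=\frac{\tr Q}{4\pi}>1,\label{fast}\end{equation}
because $\tr Y^tY\geq2$, and $Y(\tau)$ cannot be orthogonal for all $\tau$.

Set
$$F=\Delta-\cos\pi l=2\pi^2\beta D_lD_{-l}.$$
For $\beta,\mu>0$ let $e_1\leq e_2\leq\dots$ be the numbers $|\var_k|$ arranged in increasing order, with repetitions.

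\begin{proposition}\label{inter} One has $g_{j-1}^+\leq e_j\leq g_j^-$ for every $j\geq1$.
\end{proposition}

\begin{proof} Let $I_j=[g_{j-1}^+,g_j^-]$, $j\geq1$. On $I_j$ the function $\rho-j+1$ increases from 0 to 1. Put $t(l)=\operatorname{dist}(l,\,j-1+2\zz)\in[0,1]$. On $I_j$ the equation $F=0$, that is, $\cos\pi\rho=\cos\pi l$, is equivalent to $\rho-j+1=t(l)$. The function $t$ is 1-Lipschitz. So $\rho-j+1-t$ increases strictly, by (\ref{fast}). It is non-positive at the left end and non-negative at the right end. Therefore $I_j$ contains exactly one zero of $F$.

Since $g_0^-=-g_0^+$, all $I_j$ lie in $[0,\infty)$, and $|\Delta|>1$ at the other points of $[0,\infty)$. So the zeros just found are all the non-negative zeros of $F$. By Theorem \ref{zeros} they form the set $\{e_j\}$.

It remains to compare repetitions. A zero $l>0$ lies in two of the segments $I_j$ exactly when $\mcm=\pm Id$. By Lemma \ref{triv} this happens exactly when both $l$ and $-l$ are eigenvalues of $\mcj$, that is, when $l$ occurs twice among the $e_j$. A zero $l=0$ lies only in $I_1$ and occurs once.
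\end{proof}

\begin{proof} {\bf of Theorem \ref{count}.} For $l=0$ we have $\rho=N=0$. For $l>0$ we have $e_N<l\leq e_{N+1}$, where $e_0=0$. Since $\rho(e_j)\in[j-1,j]$, this gives $|\rho-N|\leq1$. If $g_r^-<l<g_r^+$, then $e_r<l<e_{r+1}$, and so $N=r$.
\end{proof}

By (\ref{sign}), for $l\geq0$ we also have
\begin{equation}(-1)^NF>0\quad\text{whenever }F\neq0.\label{signf}\end{equation}

\section{Applications to geometry of phase-lock areas}

\subsection{Constrictions}

\begin{lemma}\label{rhol} Let $l>-1$, $\beta\geq0$, $\mu>0$ and $D_l=0$. Then $\rho=l$.
\end{lemma}

\begin{proof} The point lies on one of the curves $\mu=\mu_{l,k}(\beta)$, $\beta\geq0$. Along this curve $\Delta=\cos\pi l$, hence $\cos\pi\rho=\cos\pi l$. So the continuous function $\rho$ is constant on it. At $\beta=0$ it equals $l$.
\end{proof}

By Lemmas \ref{triv} and \ref{dich}, a point with $l\geq0$, $\mu>0$ is a constriction if and only if $l\in\zz$ and $D_l=0$. By Lemma \ref{rhol} it then belongs to $L_l$. So the constrictions of $L_r$ are the points $\mca_{r,k}$. At them $\var_1\leq-r$, and (\ref{est}) gives $2\mu>\eta+r$, that is, $A>1+r\omega$.

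Let $r\geq1$. At $\mca_{r,k}$ we have $g_r^\pm=r$ and $F=0$. So $r$ is the zero of $F$ in both $I_r$ and $I_{r+1}$, and $e_r=e_{r+1}=r$. Hence $[-r,r]$ contains exactly $r+1$ eigenvalues, two of which are its ends. We have shown that for $\beta>0$
\begin{equation}\var_k=-r\ \Longrightarrow\ \var_{k+r}=r.\label{shift0}\end{equation}
For $r=0$ this is trivial. Thus the identity
\begin{equation}\beta_k(-r,\mu)=\beta_{k+r}(r,\mu),\qquad k\geq1,\ r\geq0,\label{shift}\end{equation}
holds for large $\mu$. By analyticity it holds for all $\mu>0$.

\subsection{Intersections with the axes. Proof of Theorem \ref{axes}}

Fix $r\geq1$ and write $\beta_j=\beta_j(r,\mu)$.

\begin{lemma}\label{poly} For every $\mu>0$ the numbers $\beta_1>\dots>\beta_r$ are the eigenvalues of $(\mu-T_r)^t(\mu-T_r)$. They are also the eigenvalues of $G_{-r}^2$ on the polynomials of degree less than $r$.
\end{lemma}

\begin{proof} The operator $G_{-r}$ preserves these polynomials, and
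$$G_{-r}^2z^k=(\mu^2+k(r-k))z^k-\mu kz^{k-1}-\mu(r-1-k)z^{k+1}.$$
This is the three-diagonal matrix of \cite{bt0}, up to a shift. A diagonal change of basis turns it into $(\mu-T_r)^t(\mu-T_r)$.

Let $j\leq r$, and let $\mu$ be so large that $\beta_j>0$. At $\beta=\beta_j$ we have $D_{-r}=0$. Also $D_r\neq0$, by (\ref{shift0}). Lemma \ref{dich} with $l=-r$ shows that $\beta_j$ is an eigenvalue of $G_{-r}^2$ on our space. By analyticity this holds for all $\mu>0$. We have found $r$ distinct eigenvalues.
\end{proof}

In particular, $\beta_r^{-1/2}=\|(\mu-T_r)^{-1}\|$, and
$$\frac\mu{\sqrt{\beta_r}}=\Bigl\|\sum_{i<r}\mu^{-i}T_r^i\Bigr\|.$$
The matrix $T_r$ has non-negative entries. So the last norm is non-increasing in $\mu$, and it tends to 1 as $\mu\to\infty$. Therefore $\beta_r$ increases strictly from 0 to $\infty$ with $\mu$. Thus $\mcp_r$ is well-defined by $\beta_r=\beta$, and its $\mu$-coordinate increases with $\beta$. We get $A(\mcp_r)=\mu/\sqrt\beta\geq1$. Since $\|T_r\|\leq r/2$, we have $\sqrt{\beta_r}\geq\mu-r/2$, which gives $A(\mcp_r)\leq1+r\omega$.

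Now consider a point of $\La_r$ with $\mu>0$.

{\bf Case 1: the point is above $\mcp_r$,} that is, $\beta<\beta_r$. If $D_r=0$, it is a constriction. Otherwise (\ref{betaj}) and (\ref{shift}) show that $r$ is not an eigenvalue and that
$$\#\{k:\var_k<r\}=r+\#\{k:\var_k<-r\}.$$
So $N=r$, and $(-1)^r\Delta>1$ by (\ref{signf}). By Theorem \ref{count} the point lies in $\Int L_r$.

{\bf Case 2: $\beta\geq\beta_r$.} Then $\var_r\geq r$, and $\var_1>-r$ by (\ref{shift}). Hence $e_r=\var_r$. If $\beta>\beta_r$, then $r<e_r\leq g_r^-$, and so $\rho<r$. If $\beta=\beta_r$, then $r=e_r\in I_r$ and $\Delta=(-1)^r$. So $\mcp_r$ is the left end of the section of $L_r$.

For $\mu=0$ equation (\ref{jos}) is autonomous and $\rho=\sqrt{\max(0,r^2-\eta^2)}<r$. This proves statement 2). On $\La_0$ one has $\rho=0$ and $\Delta=1+2\pi^2\beta D_0^2$, so all its points except the constrictions lie in $\Int L_0$.

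We have shown that $\rho\leq r$ on $\La_r$ for all $r\geq0$. Since $\rho$ is monotone in $l$, the area $L_{r+1}$ lies in $\{l>r\}$. If $\mu\geq\mu_{r,1}$, then $\var_1\leq-r$, and
$$\beta\leq\beta_1(-r,\mu)=\beta_{r+1}(r,\mu)<\beta_{r+1}(r+1,\mu).$$
So the point of $\La_{r+1}$ at this height lies in $L_{r+1}$, and $g_r^+<r+1$. The inequality $g_r^->r-1$ was just proved for $r\geq1$, and for $r=0$ it follows by symmetry. This proves statement 3).

It remains to prove transversality at $\mca_{r,k}$. There $D_r$ has a simple zero in $\mu$. By (\ref{shift}) the functions $D_r$ and $D_{-r}$ vanish on the same curve in the $(\beta,\mu)$-plane near this point, and both have non-zero derivative in $\beta$. So the zero of $D_{-r}$ in $\mu$ is simple too. Since $(-1)^r\Delta\geq1$ on the axis nearby, we get $(-1)^r\partial_\mu^2\Delta>0$. Together with (\ref{hess}) this shows that $\Delta$ has a non-degenerate saddle in the $(l,\mu)$-plane, and that neither coordinate direction is isotropic for its Hessian. The Morse Lemma finishes the proof of Theorem \ref{axes}.

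\subsection{Monotonicity. Proof of Theorem \ref{mono}}

The statements on $\mcp_r$ and $\mca_{r,k}$ are already proved. The last sentence of the theorem follows from the previous one and Theorem \ref{axes}. So let $(l,\mu)\in\partial L_r$ for $\beta=\beta_0$, with $l>r$ and $0<\mu<\mu_{r,1}(\beta_0)$. We fix $l,\mu$ and vary $\beta$.

At $\beta_0$ we have $\var_1>-r>-l$ and $e_r\leq l\leq e_{r+1}$. Hence $\var_{r+1}\geq l$, and $\var_r\leq l$ if $r\geq1$. So $\beta_0\in[\beta',\beta'']$, where
$$\beta'=\max\bigl(0,\ \beta_1(-l,\mu),\ \beta_{r+1}(l,\mu)\bigr),\qquad\beta''=\beta_r(l,\mu),$$
and $\beta''=\infty$ for $r=0$. One has $\beta'<\beta''$. On $(\beta',\beta'')$ we have $N=r$ and $(-1)^rF>0$.

By Gronwall's inequality for (\ref{dirac}), $F$ is an entire function of $\beta$ of order at most $\frac12$. By Theorem \ref{zeros} all its zeros $z_i$ are real. Hadamard's theorem gives
$$\frac{\partial_\beta F}F=\sum_i\frac1{\beta-z_i}.$$
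Thus $\log|F|$ has negative second derivative on $(\beta',\beta'')$.

Let $r=0$. Then all $z_i\leq\beta'$, so $\partial_\beta F>0$ on $(\beta',\infty)$. If $\beta_0=\beta'$, then $\beta_0=\beta_1(l,\mu)$ is a simple zero of $F$, and the inequality still holds at $\beta_0$. Our point is $l=g_0^+$, where $\partial_l\Delta<0$. Hence $\partial_\beta g_0^+>0$.

Let $r\geq1$. At $\beta''$ we have $l=e_r\leq g_r^-$. At $\beta'$ we have $l\geq g_r^+$. Indeed, if $\beta'=0$ or $\beta'=\beta_1(-l,\mu)$, then $\rho=l>r$, by (\ref{jos}) or Lemma \ref{rhol}; otherwise $l=e_{r+1}$. So there exist positive $\beta^\pm\in[\beta',\beta'']$ at which $g_r^\pm=l$. The equality $g_r^-=g_r^+=l$ is impossible, since the constrictions of $L_r$ lie on $\La_r$. Hence $\beta^+\neq\beta^-$. Both are roots of the equation
$$(-1)^rF=\kappa,\qquad\kappa=1-(-1)^r\cos\pi l\geq0.$$
They are its only roots in $[\beta',\beta'']$, and they are simple. For $\kappa>0$ this follows from the concavity of $\log|F|$. For $\kappa=0$ they are the ends of the segment. There $\rho=r\neq l$, so $D_l\neq0$ by Lemma \ref{rhol}, and the zeros of $D_{-l}$ are simple.

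Thus $\beta_0$ is one of $\beta^\pm$. Each function $g_r^\pm-l$ has exactly one zero on $[\beta',\beta'']$, with non-zero derivative $-\partial_\beta\Delta/\partial_l\Delta$. It is non-positive at $\beta'$ and non-negative at $\beta''$. So this derivative is positive. Theorem \ref{mono} is proved.

\subsection{Non-collinearity. Proof of Proposition \ref{lines}}

A polynomial solution of (\ref{heun}) with $l=-r$ has degree $r-1$. So by Lemma \ref{poly}, $\mcp_r$ is the highest point of $\La_r$ for which such a solution exists, which is its definition in \cite{bg2}. For $r=1,2,3$ the characteristic equations of $G_{-r}$ on the polynomials of degree less than $r$ are
$$t=\mu,\qquad t^2+t=\mu^2,\qquad(t-\mu)^2(t+\mu)=2t.$$
At $\mcp_r$ one of the numbers $\pm\frac1{2\omega}$ is a root. The ordinates $A_r=A(\mcp_r)$ are at least 1, which fixes the sign. We get
$$A_1=1,\qquad A_2^2=1+2\omega,\qquad(A_3-1)^2(A_3+1)=8\omega^2.$$
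Collinearity means $A_3=2A_2-1$. It would give $8A_2(A_2-1)^2=2(A_2^2-1)^2$, hence $A_2=1$, a contradiction.

At $\mca_{r,k}$ we have $2\mu-r=\var_k+2\mu$. By (\ref{est}), this quantity tends to infinity and is $o(r)$ as $r\to\infty$. So $2\mu$ is not an affine function of $r$ on any infinite set. The proposition is proved.

\subsection{The isomonodromic Poincar\'e map. Proof of Theorem \ref{selfsim}}\label{secpi}

Put $s=2\mu$, so that $\Omega=\{s>\eta+|l|,\ \eta>0\}$. Following \cite{bibgl, g23}, consider the family of equations on the torus
$$\dot\theta=l+2\chi\eta+\eta\cos\theta+s\cos\tau+2s\chi\cos(\theta-\tau).$$
For $\chi=0$ it is (\ref{jos}) with $\theta=\phi+\frac\pi2$. In this case the sign of $\eta$ can be changed by $\theta\mapsto\theta+\pi$. For fixed $l$ consider the system
\begin{equation}\frac{d\chi}{ds}=\frac{\eta-2\chi(l+2\chi\eta)}{2s},\qquad\frac{d\eta}{ds}=-2s\chi+\frac\eta s(l+2\chi\eta).\label{iso}\end{equation}
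Start at $s=s_0$ with $\chi=0$, $\eta=\eta_0>0$. If the solution exists up to the next zero $s_1>s_0$ of $\chi$, set $\Pi(l,\eta_0,s_0)=(l,|\eta(s_1)|,s_1)$. We use two published results.

(a) Along a non-zero solution of (\ref{iso}) the flows on the torus are conjugate by diffeomorphisms isotopic to the identity \cite[Subsection 6.2]{bibgl}. So $\Pi$ preserves $\rho$ and the property of the period map to be identical, parabolic or hyperbolic.

(b) The map $\Pi$ is defined and analytic near $\{\eta=0\}$. It sends the germ of the constriction curve landing at the $k$-th zero of $J_r$ to the germ landing at the $(k+1)$-st zero \cite[Subsection 1.3]{g23}. By Theorem \ref{zeros} these curves are $\mcc_{r,k}$ and $\mcc_{r,k+1}$.

\medskip
{\bf Step 1: $\Pi$ is defined on $\Omega$.} Write $2\chi=\sin w$, $|w|<\frac\pi2$, and put $R=s\cos w-|l|/\cos w$. With $'=d/ds$, system (\ref{iso}) gives
\begin{equation}sw'=\eta\cos w-l\tan w,\qquad(sw')'=-R\left(1+\frac{|l|}{s\cos^2w}\right)\sin w.\label{pend}\end{equation}
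Let $W=R^2-(sw')^2$. Differentiating and using (\ref{pend}), we get
$$W'=2R\cos w.$$
At the zeros of $w$ one has $R=s-|l|$ and $W=(s-|l|)^2-\eta^2$. For an initial point in $\Omega$ we have $R>0$ and $W=W_0>0$. As long as $R>0$, the function $W$ increases, and so $R\geq\sqrt{W_0}$. Hence this inequality persists. It gives $s\cos w\geq\sqrt{W_0}$, and also $|sw'|<R\leq s$. So the solution exists for all $s\geq s_0$.

Suppose that $w>0$ for all $s>s_0$. Then $(sw')'\leq-\sqrt{W_0}\sin w<0$. If $sw'$ were negative somewhere, we would get $w\leq C-c\log s$ with $c>0$, which is impossible. So $w$ is non-decreasing. But then $(sw')'$ is eventually bounded above by a negative constant, and $sw'$ becomes negative. This contradiction shows that $s_1$ exists.

We have $\eta(s_1)\neq0$, since $\chi=\eta=0$ is a solution of (\ref{iso}). So the return is transversal, and $\Pi$ is an injective analytic local diffeomorphism. Since $W(s_1)>0$, the image lies in $\Omega$. The function $(s-|l|)^2-W$ has derivative $2s\sin^2w$ and equals $\eta^2$ at $s_0$ and $s_1$. Hence $|\eta(s_1)|>\eta_0$.

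\medskip
{\bf Step 2: the constriction curves.} By Theorem \ref{axes}, $\mcc_{r,k}\subset\Omega$. By (a), its image is a connected set of constrictions of $L_r$. By (b), this image lies in $\mcc_{r,k+1}$ and contains points with arbitrarily small $\eta$. Since $\Pi$ increases $\eta$, the image is all of $\mcc_{r,k+1}$.

\medskip
{\bf Step 3: the components.} The set $K_{r,k}$ is a connected component of $\{\rho=r,\ |\Delta|>1\}$. On it $D_lD_{-l}\neq0$. So the numbers of eigenvalues less than $-l$ and less than $l$ are constant on $K_{r,k}$. On the axis they equal $k$ and $k+r$. Hence $\var_1\leq-|l|$ on the closure of $K_{r,k}$ in $\{\eta>0\}$. By (\ref{est}) this closure lies in $\Omega$.

By (a), $\Pi(K_{r,k})$ lies in one component of $\{\rho=r,\ |\Delta|>1\}$. By Step 2 this component is adjacent to both $\mcc_{r,k+1}$ and $\mcc_{r,k+2}$. So it is $K_{r,k+1}$. The image is open, and it remains to show that it is closed in $K_{r,k+1}$.

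Let $x_i\in K_{r,k}$ and $\Pi(x_i)\to y\in K_{r,k+1}$. The sequence $x_i$ is bounded, since $\Pi$ preserves $l$ and increases $\eta$ and $s$. Its $s$-coordinates are at least $2\mu_{r,1}(0)>0$. Its $\eta$-coordinates do not accumulate to zero: otherwise, by continuous dependence in (\ref{iso}), the point $y$ would have $\eta=0$. So a subsequence converges to a point $x\in\Omega$ with $\Pi(x)=y$. By (a), $|\Delta|>1$ at $x$, and hence $x\in K_{r,k}$. Theorem \ref{selfsim} is proved.

\end{document}
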